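\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\La}{\Lambda}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cl}{\mathcal{C}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\title[The Kert\'esz line near the critical point]{The Kert\'esz line and the phase boundary of planar Potts models in a weak field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate the percolation threshold of the random-cluster model on $\ZZ^2$ in a weak external field, up to multiplicative constants, for every cluster weight $1<q\le4$ and every direction of the field. The critical field is the reciprocal of the mass of a critical cluster whose diameter is the zero-field correlation length. For the Ising model this proves the predicted law $h_c\asymp(p_c-p)^{15/8}$ for the Kert\'esz line. For the three- and four-state Potts models it locates the line of symmetry-breaking transitions in a field favouring several colours, and it gives the order of the mass gap at the critical temperature in a field favouring one colour.
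\end{abstract}

\maketitle
\tableofcontents

\section{Synopsis}

Camia, Conijn and Kiss \cite{CCK}, completing a programme of Camia and Newman \cite{CN}, describe a critical planar model by giving each cluster its own measure. At scale $r$ the unit of mass is $r^2\pi(r)$, where $\pi$ is the one-arm probability, and the magnetization is the sum of the cluster measures with independent signs. An external field $h$ therefore acts on the clusters only through their masses, and it is first felt by those of mass about $1/h$.

We use this description to find where the field makes the clusters percolate. The main point is that a cluster of mass less than $1/h$ behaves as a hole in the lattice, and that raising the field suppresses such holes. At the scale where masses are of order $1/h$, the holes are large and frequent enough to account for the whole variance of a crossing event. The resulting differential inequality has a constant that does not degenerate as $h\to0$. We work with the masses on the lattice throughout, so conformal invariance is not needed and all $1<q\le4$ are treated together.

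\section{Introduction}

In a positive field the Ising model has no thermodynamic transition, but its FK clusters still have a percolation transition. The curve on which it takes place is the Kert\'esz line \cite{Ker}. Scaling theory predicts that the line leaves the critical point as $h\approx(p_c-p)^{\beta\delta}$, where $\beta\delta=15/8$ in the plane; see \cite{FS} for simulations. For Potts models the same construction also describes a thermodynamic transition. If the field favours two or more colours equally, percolation is equivalent to the breaking of the symmetry among them, and a line of transitions issues from the zero-field critical point \cite{Gol,BBCK}.

Rigorous work on the Kert\'esz line includes \cite{BGLRS} and the bounds of Ruiz and Wouts \cite{RW}, which are accurate for large fields. The closest earlier work is that of Hansen and Klausen \cite{HK}. They proved that the line is continuous and strictly monotone, and gave upper and lower bounds that vanish at $p_c$. These bounds are of different orders, and the exponent was left open.

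Two other papers deal with the length scale created by the field. Camia, Jiang and Newman \cite{CJN} used conformal loop and measure ensembles to show that the critical Ising model has a mass gap of order $h^{8/15}$; see \cite{KR} for a proof by random currents, and \cite{Pan} for dimensions $d\ge4$. Their argument builds circuits of adjacent clusters attached to the ghost vertex, which need not be connected to each other in the lattice. Duminil-Copin and Manolescu \cite{DM} proved the scaling relations for $1\le q\le4$, including the one for the critical isotherm, by showing that the model is stable below the magnetic length. Our task is to show that the model becomes supercritical as soon as this length is exceeded by a constant factor.

\subsection{Definitions and main results}

Fix $q\in(1,4]$. Let $B$ be a nonconstant random variable with finitely many values in $[0,1]$, such that $q_0:=q\,\PP(B=0)\ge1$. Set
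\[
 \Theta(s):=q\,\EE[e^{-sB}],\qquad s\ge0 .
\]
The law of $B$ specifies the direction of the field. Constants $c,C$ are positive, depend only on $q$ and this law, and may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$.

Let $E$ be a finite set of edges of $\ZZ^2$. A boundary condition is a configuration $\xi$ on the remaining edges in which all but finitely many edges have the same state. For $p\in(0,1)$, $h\ge0$ and $\omega\in\{0,1\}^E$ let
\begin{equation}\label{eq:def}
 \phi^\xi_{E,p,h}(\omega)\ \propto\ \Big(\frac p{1-p}\Big)^{|\omega|}\prod_{\cl}\Theta(h|\cl|).
\end{equation}
Here $|\omega|$ is the number of open edges, the product is over the finite clusters of $\omega\cup\xi$ containing an endpoint of an edge of $E$, and $|\cl|$ is the number of vertices of $\cl$, which we call its mass. This is the generalized random-cluster model of \cite{BBCK}. At $h=0$ it is the usual model with cluster weight $q$. For $\Theta(s)=1+(q-1)e^{-s}$ it is the law of the lattice edges in the model with a ghost vertex, in which ghost edges have parameter $1-e^{-h}$.

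Distances are measured in the supremum norm. We write $\La_r(v)$ for the box of radius $r$ about $v$, or for its edge set, $\partial\La_r(v)$ for the vertices at distance $r$ from $v$, and $\La_r=\La_r(0)$. The superscripts $0$ and $1$ stand for the all-closed (free) and all-open (wired) boundary conditions. The corresponding infinite-volume limits are $\phi^0_{p,h}$ and $\phi^1_{p,h}$. Connections always use lattice edges only. The critical field is
\[
 h_c(p):=\inf\{h\ge0:\ \phi^1_{p,h}(0\lra\infty)>0\}.
\]
In the model with a ghost vertex, its graph is the Kert\'esz line.

Let $p_c=\sqrt q/(1+\sqrt q)$ be the zero-field critical point \cite{BD1}. Define
\[
 \pi(r):=\phi^1_{p_c,0}(0\lra\partial\La_r),\qquad M(r):=r^2\pi(r),
\]
rounding $r$ up if it is not an integer. The thermal and magnetic lengths are
\[
 \frac1{L(p)}:=-\lim_{n\to\infty}\frac1n\log\phi^1_{p,0}(0\lra\partial\La_n),\qquad
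 \ell(h):=\min\{r\in\mathbb N:\ hM(r)\ge1\},
\]
for $p<p_c$ and $h>0$. We set $L(p_c)=\ell(0)=\infty$.

\begin{thm}\label{thm:main}
For all $p<p_c$ sufficiently close to $p_c$,
\[
 h_c(p)\asymp\frac1{L(p)^2\,\pi(L(p))}.
\]
The same holds if $h_c$ is defined with the free measure.
\end{thm}

The theorem follows from a description of the two sides of the curve. We write $\La_r\overset{*}{\lra}\partial\La_n$ if a dual-open path runs from the square $[-r,r]^2$ to within distance $1$ of $\partial\La_n$.

\begin{thm}\label{thm:regimes}
There are $K<\infty$, $h_0>0$ and $p_0<p_c$ such that the following holds for $p\in[p_0,p_c]$, $h\in(0,h_0]$, all $n$ and all boundary conditions $\xi$.
\begin{enumerate}[i)]
\item If $\ell(h)\ge KL(p)$, then $\phi^\xi_{\La_n,p,h}(0\lra\partial\La_n)\le Ce^{-cn/L(p)}$.
\item If $L(p)\ge K\ell(h)$, then $\phi^\xi_{\La_n,p,h}(\La_{\ell(h)}\overset{*}{\lra}\partial\La_n)\le Ce^{-cn/\ell(h)}$, and $\phi^0_{p,h}(0\lra\infty)>0$.
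\end{enumerate}
\end{thm}

\begin{rem}
If $L(p)=(p_c-p)^{-\nu+o(1)}$ and $\pi(r)=r^{-\alpha_1+o(1)}$, Theorem \ref{thm:main} gives $h_c(p)=(p_c-p)^{\nu(2-\alpha_1)+o(1)}$. This is the predicted exponent $\beta\delta$. The standard values of $\nu$ and $\alpha_1$ give $14/9$ for $q=3$ and $5/4$ for $q=4$. We do not prove that $h_c(p)M(L(p))$ converges, and we do not determine the order of the transition on the curve.
\end{rem}

\subsection*{Organization of the paper}
Section \ref{sec:app} contains the applications to the Ising and Potts models. Section \ref{sec:prelim} collects monotonicity properties and the zero-field estimates that we quote. In Section \ref{sec:mass} we control cluster masses below the magnetic length. Section \ref{sec:holes} contains the differential inequality. Theorems \ref{thm:main} and \ref{thm:regimes} are proved in Section \ref{sec:curve}, and the result on the mass gap in Section \ref{sec:gap}.

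\section{Applications}\label{sec:app}

Let $q\in\{2,3,4\}$, and let $b_1,\dots,b_q\in[0,1]$ satisfy $\min b_j=0<\max b_j$. The Potts model in a field gives a colouring $\sigma$ the weight
\[
 \exp\Big(\beta\sum_{x\sim y}\ind_{\{\sigma_x=\sigma_y\}}-h\sum_xb_{\sigma_x}\Big).
\]
Every nonconstant homogeneous field has this form after adding a constant. The $q_0$ colours with $b_j=0$ are called favoured. Put $p=1-e^{-\beta}$ and $\Theta(s)=\sum_je^{-sb_j}$. In the Edwards--Sokal coupling with free or favoured boundary conditions, the edges have law \eqref{eq:def}. Given the edges, each cluster not attached to a coloured boundary independently receives colour $j$ with probability $e^{-hb_j|\cl|}/\Theta(h|\cl|)$; see \cite{BBCK}.

\subsection{The Kert\'esz line of the Ising model}

\begin{thm}
For $q=2$ and $\Theta(s)=1+e^{-s}$ we have $h_c(p)\asymp(p_c-p)^{15/8}$ as $p\uparrow p_c$.
\end{thm}

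\begin{proof}
In this case $L(p)\asymp(p_c-p)^{-1}$ (see \cite{BD2}) and $\pi(r)\asymp r^{-1/8}$ (see \cite{Wu,DHN}). Apply Theorem \ref{thm:main}.
\end{proof}

\subsection{The phase boundary of Potts models}

The simplest example here is the three-state model in a field that penalizes one colour. The next theorem places its transition at $L(p)\asymp\ell(h)$.

\begin{thm}
Suppose that $q_0\ge2$. In case i) of Theorem \ref{thm:regimes} the Potts model has a unique Gibbs measure. In case ii) it has at least $q_0$ distinct Gibbs measures.
\end{thm}

\begin{proof}
Consider case ii). Give $\partial\La_N$ a favoured colour $j$, and let $j'$ be another favoured colour. The probabilities of $\sigma_0=j$ and $\sigma_0=j'$ differ by $\phi^1_{\La_N,p,h}(0\lra\partial\La_N)$, which is bounded away from $0$ uniformly in $N$. Different choices of $j$ therefore have different limit points.

In case i), colour $\partial\La_N$ arbitrarily. Compare the conditional odds of an edge in the Edwards--Sokal coupling with those under $\phi^1_{\La_N,p,h}$, given in \eqref{eq:odds} below. Joining a cluster of mass $a$ to a boundary cluster of colour $j$ now contributes $e^{-hb_ja}/\Theta(ha)$ instead of $1/\Theta(ha)$. Joining two boundary clusters contributes $0$ or $1$ instead of $1$. The other cases are unchanged. By Holley's criterion the edges are dominated by $\phi^1_{\La_N,p,h}$.

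Hence, with probability tending to $1$ uniformly in the boundary colouring, the set $D$ of vertices not connected to $\partial\La_N$ contains $\La_{\lfloor N/2\rfloor}$. Given $D$, the spins in $D$ follow the free Potts measure. The associated edge measure lies between $\phi^0_{\La_{\lfloor N/2\rfloor},p,h}$ and $\phi^0_{p,h}$, so it converges to $\phi^0_{p,h}$. All clusters of this limit are finite. The local law of the spins thus has a limit independent of the boundary colouring.
\end{proof}

\subsection{The mass gap at the critical temperature}

Suppose that colour $1$ is the only favoured colour and that $p=p_c$. Let $G_h(x)$ be the covariance of $\ind_{\{\sigma_0=1\}}$ and $\ind_{\{\sigma_x=1\}}$ in an infinite-volume limit with boundary colour $1$.

\begin{thm}\label{thm:gap}
For $0<h\le h_0$ we have $G_h(x)\le Ce^{-c|x|/\ell(h)}$ for all $x$, and $G_h(x)\ge e^{-C|x|/\ell(h)}$ for all sufficiently large $|x|$.
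\end{thm}

So the mass gap has order $1/\ell(h)$. For $q=2$ this is the order $h^{8/15}$ found in \cite{CJN}. To our knowledge the cases $q=3,4$ are new. The proof is in Section \ref{sec:gap}.

\section{Further notation and preliminaries}\label{sec:prelim}

\subsection{Monotonicity}

Given all other edges, the odds that an edge $e$ is open are $\rho\,p/(1-p)$. Here $\rho=1$ if the endpoints of $e$ are connected without $e$. Otherwise, if their clusters have masses $a$ and $a'$,
\begin{equation}\label{eq:odds}
 \rho=\frac{\Theta(ha+ha')}{\Theta(ha)\Theta(ha')}\quad\text{if }a,a'<\infty,\qquad
 \rho=\frac1{\Theta(ha)}\quad\text{if }a'=\infty.
\end{equation}
The function $\Theta$ is log-convex, decreasing and at least $1$. Hence the expression in \eqref{eq:odds} is at most $1$, and is nondecreasing in $a$, $a'$ and $h$. Holley's criterion \cite[Chapter 2]{Gri} gives the following facts, which are due to \cite{BBCK} and will be used freely.

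\begin{lemma}\label{lem:mono}
The measure $\phi^\xi_{E,p,h}$ satisfies the FKG inequality and is stochastically increasing in $\xi$, $p$ and $h$. Conditioning on the states of the edges outside $E'\subset E$ gives the measure on $E'$ with the induced boundary condition.
\end{lemma}

\subsection{Estimates at zero field}

Let $O_r(v)$ be the event that an open circuit in $\La_{2r}(v)\setminus\La_r(v)$ surrounds $\La_r(v)$, and let $O_r=O_r(0)$.

\begin{lemma}\label{lem:zero}
There is $p_0<p_c$ such that the following holds for $p\in[p_0,p_c]$ and integers $r\ge1$.
\begin{enumerate}[(a)]
\item $\phi^1_{\La_{3r},p,0}(\La_r\lra\partial\La_{2r})\le1-c$. For every $\varepsilon>0$ there is $K_0$, independent of $p$, such that this probability is at most $\varepsilon$ when $r\ge K_0L(p)$.
\item $\phi^1_{\La_r,p,0}(0\lra\partial\La_r)\le C\pi(r)$.
\item If $r\le L(p)$ and $x\in\La_r$, then
\[
 \phi^0_{\La_{8r},p,0}(O_r)\ge c,\qquad \phi^0_{\La_{8r},p,0}(x\lra\partial\La_{2r})\ge c\pi(r).
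\]
\item $\pi(R)\ge c(r/R)^{1/2}\pi(r)$ for $R\ge r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part of (a), and (b), follow from monotonicity in $p$ and from the RSW and mixing estimates at $p_c$ \cite{DST}. By \cite[Theorem 1.3]{DM}, $L(p)$ is comparable to the characteristic length defined by crossing probabilities. The second part of (a) is the finite-size criterion behind that theorem; see \cite[Section 2]{DM}. Part (c) combines RSW and mixing below this length with the stability of the one-arm probability \cite[Theorem 1.4 and Section 2]{DM}.

Part (d) is standard, and we recall the reason. At $p_c$, with probability at least $c$, the box $\La_R$ has both an open and a dual-open horizontal crossing. One of $CR/r$ boxes of radius $r$ on the vertical axis then has both an open and a dual-open arm of length of order $R$. By FKG, self-duality and quasi-multiplicativity, this has probability at most $C(\pi(R)/\pi(r))^2$ for each box.
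\end{proof}

Since $\pi$ is nonincreasing, (d) gives
\begin{equation}\label{eq:M}
 c(R/r)^{3/2}\le M(R)/M(r)\le(R/r)^2\qquad(1\le r\le R).
\end{equation}
In particular $1\le hM(\ell(h))\le4$ for $0<h<1$. We also use that $L(p)\to\infty$ as $p\uparrow p_c$, which holds because the transition is continuous \cite{DST}.

\subsection{A Peierls estimate}

\begin{lemma}\label{lem:peierls}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $n\ge20r$. For each $v\in r\ZZ^2$ with $\La_{9r}(v)\subset\La_n$, let $\mathcal B_v$ be an event determined by the edges of $\La_{9r}(v)$, with conditional probability at most $\varepsilon_0$ given all other edges. Consider curves that start in $[-r,r]^2$ and are stopped at distance $n-10r$ from the origin. The probability that, for some such curve, $\mathcal B_v$ occurs whenever $v+[-r,r]^2$ meets the curve is at most $Ce^{-cn/r}$.
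\end{lemma}

\begin{proof}
These points $v$ contain a self-avoiding path of $m=\lfloor n/r\rfloor-11$ points starting at $0$, with diagonal steps allowed. There are at most $8^m$ such paths. On each, at least $m/361$ points are congruent modulo $19r$, so their boxes are disjoint. The probability is therefore at most $8^m\varepsilon_0^{m/361}$.
\end{proof}

\section{Cluster masses below the magnetic length}\label{sec:mass}

Let $N_r$ be the number of vertices of $\La_r$ connected to $\partial\La_r$. Throughout this section $p\in[p_0,p_c]$.

\begin{prop}\label{prop:small}
There is $\kappa_0>0$ such that, if $h,t\ge0$ and $(h+t)M(r)\le\kappa_0$, then for every event $A$
\[
 \phi^1_{\La_r,p,h}(A)\le\phi^1_{\La_r,p,0}(A)+ChM(r),\qquad \phi^1_{\La_r,p,h}\big[e^{tN_r}\big]\le2.
\]
\end{prop}

The proof writes the density of the field as the exponential moment of a sum of cluster masses with independent centred marks. This is the representation of \cite{CN,CCK}, used in the same way for $q=2$ in \cite{CJN}. The moment computation is of a familiar kind; compare \cite{CGN,FM}. Stability below $\ell(h)$ in the model with a ghost vertex is also proved in \cite{DM}.

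\begin{proof}
Write $\phi=\phi^1_{\La_r,p,0}$ and $b=\EE B$. The masses of the clusters avoiding $\partial\La_r$ add up to $|\La_r|-N_r$. Hence $\phi^1_{\La_r,p,h}$ has density $W/\phi[W]$ with respect to $\phi$, where
\[
 W=e^{hbN_r}\prod_{\cl\cap\partial\La_r=\emptyset}\EE\big[e^{h(b-B)|\cl|}\big].
\]
By Jensen's inequality $W\ge1$. Both claims therefore follow from
\begin{equation}\label{eq:W}
 \phi\big[We^{tN_r}\big]\le1+C(h+t)M(r).
\end{equation}

Attach independent copies $B_\cl$ of $B$ to the clusters. Let $S_x=hb+t$ if $x\lra\partial\La_r$, and $S_x=h(b-B_\cl)$ if $x$ lies in a cluster $\cl$ avoiding the boundary. The left side of \eqref{eq:W} is the expectation of $\exp(\sum_xS_x)$. We have $|S_x|\le h+t$. Given the edges, $S_{x_1}\cdots S_{x_k}$ has mean zero unless every $x_i$ is connected to $\partial\La_r$ or to some $x_j$ with $j\ne i$.

Let $d_i$ be the distance from $x_i$ to $\partial\La_r\cup\{x_j:j\neq i\}$. Those boxes $\La_{\lfloor d_i/3\rfloor}(x_i)$ that have positive radius are disjoint. By Lemma \ref{lem:zero}(b),(d), the event above has probability at most $\prod_iC\pi(d_i)$, where $\pi(0)=1$.

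To sum this bound, draw an arrow from each $i$ to a nearest $j$ or to the boundary. Break ties by the smallest index, giving the boundary index $0$. Then every cycle of arrows has length two, and there are at most $k^k$ arrow diagrams. Lemma \ref{lem:zero}(d) gives, with all points in $\La_r$,
\[
 \sum_x\pi(|x-y|)\le CM(r),\qquad
 \sum_x\pi(r-|x|)\le CM(r),\qquad
 \sum_{x,y}\pi(|x-y|)^2\le CM(r)^2 .
\]
For a fixed diagram, sum over the points from the leaves inwards, ending at the boundary or at a two-cycle. The result is at most $(CM(r))^k$. The $k$-th moment of $\sum_xS_x$ is thus at most $k^k(C(h+t)M(r))^k$ in absolute value. Since $k^k\le e^kk!$, the exponential series gives \eqref{eq:W} when $\kappa_0$ is small.
\end{proof}

Let $T$ be a union of $m$ boxes of radius $2r$. We write $D(T)$ for the event that no open path joins $T$ to a vertex at distance $2r$ from $T$. We write $V(T)$ for the number of vertices within distance $2r$ of $T$ whose cluster has diameter at least $2r$.

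\begin{lemma}\label{lem:tube}
There is $\kappa>0$ with the following property. Let $r\ge4$ and $hM(r)\le\kappa$. Let $\mu=\phi^\xi_{E,p,h}$, where $E$ contains all edges within distance $3r$ of $T$. Then
\[
 \mu\big(D(T)\mid\text{the edges with both endpoints in }T\big)\ge c^m,\qquad
 \mu\big[e^{\kappa V(T)/M(r)}\big]\le C^m .
\]
\end{lemma}

\begin{proof}
Let $r'=\lfloor r/4\rfloor$. Cover the vertices at distance exactly $r$ from $T$ by at most $Cm$ boxes $\La_{r'}(u)$ centred at such vertices. The boxes $\La_{3r'}(u)$ avoid $T$. By Lemma \ref{lem:zero}(a) and Proposition \ref{prop:small}, each event $\{\La_{r'}(u)\not\lra\partial\La_{2r'}(u)\}$ has conditional probability at least $c$, if $\kappa$ is small. Together these events imply $D(T)$, so FKG gives the first bound.

Next cover the $2r$-neighbourhood of $T$ by at most $Cm$ disjoint boxes of radius $r'$. A vertex counted by $V(T)$ is connected to the boundary of its box. Condition on the boxes one at a time, dominate each by the wired measure, and apply Proposition \ref{prop:small} with $t=\kappa/M(r)$.
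\end{proof}

\begin{definition}
A finite connected vertex set $\cl$ is a \emph{ring} at $v$ if $\cl\subset\La_{4r}(v)$, if it contains a circuit surrounding $\La_r(v)$, and if $|\cl|<1/h$.
\end{definition}

The next lemma says that rings carry a full unit of mass.

\begin{lemma}\label{lem:ring}
There are $\gamma\in(0,1/4)$ and $h_0>0$ such that, for $0<h\le h_0$, the radius
\begin{equation}\label{eq:r}
 r=r(h):=\lfloor\gamma\ell(h)\rfloor
\end{equation}
satisfies $r\ge4$ and $c\le hM(r)\le\kappa$. If moreover $r\le L(p)$, $\La_{8r}(v)\subset E$ and $\mu=\phi^\xi_{E,p,h}$, then
\[
 \sum_{\cl\text{ ring at }v}h|\cl|\ \mu(\cl\text{ is a cluster})\ \ge\ c .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:M}, $c\gamma^2\le hM(r)\le C\gamma^{3/2}$ once $h$ is small. Take $T=\La_{2r}(v)$ and $V=V(T)$. For $x\in\La_r(v)$ let
\[
 A_x=O_r(v)\cap\{x\lra\partial\La_{2r}(v)\}\cap D(T).
\]
The first two events are increasing and are determined by the edges in $T$. Lemma \ref{lem:zero}(c), FKG and Lemma \ref{lem:tube} give $\mu(A_x)\ge c\pi(r)$, with $c$ independent of $\gamma$.

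On $A_x$ the cluster of $x$ contains a circuit surrounding $\La_r(v)$, lies in $\La_{4r}(v)$, and has mass at most $V$. It is therefore a ring unless $V\ge1/h$. The total mass of the clusters that are rings at $v$ is thus at least
\[
 \sum_{x\in\La_r(v)}\ind_{A_x}-V\ind_{\{V\ge1/h\}} .
\]
By Lemma \ref{lem:tube}, $\mu[V^2]\le CM(r)^2$. So the last display has expectation at least $cM(r)-ChM(r)^2$. Fix $\gamma$ so small that this exceeds $cM(r)/2$ and $hM(r)\le\kappa$. Then choose $h_0$.
\end{proof}

\section{Clusters as holes}\label{sec:holes}

Let $Y_R$ be the number of vertices of $\La_R$ connected to $\partial\La_{2R}$. For $R\le L(p)$, its mean under $\phi^0_{\La_{8R},p,0}$ is at least $cM(R)$, by Lemma \ref{lem:zero}(c). Its second moment is at most $CM(R)^2$, by Proposition \ref{prop:small} and the bound $Y_R\le N_{2R}$. The Paley--Zygmund and FKG inequalities give constants $c_0,c_1>0$ such that
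\begin{equation}\label{eq:start}
 \phi^0_{\La_{8R},p,0}(A_R)\ge c_0,\qquad\text{where }A_R:=O_R\cap\{Y_R\ge c_1M(R)\}.
\end{equation}
The event $A_R$ is increasing. When it occurs, the circuit and all the vertices counted by $Y_R$ lie in one cluster. Thus
\begin{equation}\label{eq:witness}
 \begin{gathered}
 A_R\text{ is realized by a single cluster,}\\
 \text{of mass at least }c_1M(R)\text{ and diameter at least }2R.
 \end{gathered}
\end{equation}

Our aim in this section is the following finite-size estimate.

\begin{prop}\label{prop:key}
For $p\in[p_0,p_c]$, $1\le R\le L(p)$ and $0<h\le h_0$,
\[
 \phi^0_{\La_{9R},p,h}(A_R)\ge1-C\big(hM(R)\big)^{-c}.
\]
\end{prop}

For a measure $\mu$ of the form \eqref{eq:def}, an increasing event $A$ and a set of edges $Q$, put
\[
 I(Q):=\mu(A)-\mu(A\mid\text{all edges of }Q\text{ are closed}).
\]
By Lemma \ref{lem:mono}, $I(Q)$ is nonnegative and nondecreasing in $Q$. The proof of Proposition \ref{prop:key} compares both the variance of $A_R$ and its derivative in $h$ with these quantities.

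\begin{lemma}\label{lem:poincare}
If $\mu=\phi^\xi_{E,p,h}$ and $Q_1,\dots,Q_k$ is a partition of $E$, then
\[
 \mu(A)(1-\mu(A))\le\sum_jI(Q_j).
\]
\end{lemma}

\begin{lemma}\label{lem:holes}
Let $p,R,h$ be as in Proposition \ref{prop:key}, with $hM(R)\ge H_0:=\max(1,2/c_1)$, and let $r=r(h)$. Take $N>8R$, $\mu=\phi^0_{\La_N,p,h}$ and $A=A_R$. Then
\[
 h\,\frac{\partial}{\partial h}\mu(A)\ \ge\ c\sum_{v\in2r\ZZ^2:\ \La_{8r}(v)\subset\La_N}I(\La_r(v)).
\]
\end{lemma}

Comparing a derivative with the effect of local modifications goes back to Aizenman and Grimmett \cite{AG}, and differential inequalities are used for the Kert\'esz line in \cite{HK}. In Lemma \ref{lem:holes} the modification has the size of the magnetic length and is supplied by a cluster of the model itself. This is why the constant does not depend on $h$.

\begin{proof}[Proof of Proposition \ref{prop:key} given Lemmas \ref{lem:poincare} and \ref{lem:holes}]
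Fix $p$ and $R$. Write $H=hM(R)$ and $u_N(h)=\phi^0_{\La_N,p,h}(A_R)$. This probability is nondecreasing in $N$ and $h$. We may assume that $H\ge H_0$. Then $\ell(h)\le R$, and \eqref{eq:M} gives $H\le4(R/\ell(h))^2$. Hence $r/R\le H^{-1/2}$ for $r=r(h)$.

Let $8R<N\le9R$. Assign each edge of $\La_N$ to one box $\La_r(v)$, $v\in2r\ZZ^2$, containing it. Merge all the blocks with $\La_{8r}(v)\not\subset\La_N$ into one block $Q_\partial$. This block contains no edge of $\La_{N-10r}$, so
\[
 I(Q_\partial)\le u_N-u_{N-10r}.
\]
By \eqref{eq:start} we have $u_N\ge c_0$. Lemmas \ref{lem:poincare} and \ref{lem:holes} now give
\[
 hu_N'(h)\ge c\big[c_0(1-u_N)-(u_N-u_{N-10r})\big].
\]
We remove the boundary term by averaging over $N$. Let $F=R^{-1}\sum_{N=8R+1}^{9R}u_N$. The differences $u_N-u_{N-10r}$ telescope, and their sum is at most $10r$. Therefore
\[
 hF'(h)\ge c\,c_0(1-F)-CH^{-1/2}.
\]
As a function of $\tau=\log H$, the quantity $y=1-F\in[0,1]$ thus satisfies $y'\le-ay+Ce^{-\tau/2}$ for $\tau\ge\log H_0$, with a constant $a\in(0,1/4]$. Integration gives $y\le CH^{-a}$. Since $u_{9R}\ge F$, the proposition follows.
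\end{proof}

We turn to the two lemmas. The first uses the sequential encoding of a monotone measure from \cite{DRT}, applied to blocks of edges. It is important that only the effect of \emph{closing} a block appears.

\begin{proof}[Proof of Lemma \ref{lem:poincare}]
List the edges as $e_1,e_2,\dots$, and let $U=(U_i)$ be independent uniform variables on $[0,1]$. Define $\omega=\Psi(U)$ recursively, by opening $e_i$ if and only if
\[
 U_i>\mu\big(e_i\text{ is closed}\mid\omega_{e_1},\dots,\omega_{e_{i-1}}\big).
\]
Then $\Psi(U)$ has law $\mu$, and $\Psi$ is increasing by Lemma \ref{lem:mono}. Let $f=\ind_A\circ\Psi$. For a block $Q$, let $U^Q$ be $U$ with the coordinates in $Q$ replaced by $0$.

Condition on the coordinates outside $Q$. If $f(U^Q)=1$, then $f$ is constant. Otherwise the conditional variance of $f$ is at most its conditional mean. In both cases it is at most the conditional mean of $f(U)-f(U^Q)$. The Efron--Stein inequality gives
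\[
 \Var f\le\sum_j\big(\mu(A)-\EE f(U^{Q_j})\big).
\]

Let $\Psi_Q$ be the same recursive construction for $\mu(\,\cdot\mid Q\text{ closed})$. We claim that $\Psi(U^Q)\ge\Psi_Q(U)$. Edges of $Q$ are closed in both configurations. Suppose that $e_i\notin Q$ and that the inequality holds on the earlier edges. The threshold for opening $e_i$ in $\Psi_Q$ is then at least the threshold in $\Psi$, because it is conditioned on a lower past and also on the later edges of $Q$ being closed. The claim follows by induction. Hence $\EE f(U^Q)\ge\mu(A\mid Q\text{ closed})$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:holes}]
Let $\cl_x$ be the cluster of $x$, and let $g=(\log\Theta)'$. The derivative $g'(s)$ is the variance of $B$ under the law tilted by $e^{-sB}$. It is positive and continuous. Differentiating \eqref{eq:def} gives
\begin{align*}
 \frac{\partial}{\partial h}\mu(A)
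 &=\sum_{x\in\La_N}\Cov\big(\ind_A,g(h|\cl_x|)\big)\\
 &=\int_0^\infty g'(s)\sum_{x\in\La_N}\Cov\big(\ind_A,\ind_{\{h|\cl_x|\ge s\}}\big)\,ds .
\end{align*}
All these covariances are nonnegative by FKG. We keep only $s\in[1,2]$, where $g'\ge c$.

For a vertex set $\cl$, let $E(\cl)$ be the set of edges with an endpoint in $\cl$. Let $\cl$ be connected, with $h|\cl|<s\le2$. Given that $\cl$ is a cluster, the edges outside $E(\cl)$ have the same law as they have given that $E(\cl)$ is closed, since the weight \eqref{eq:def} factorizes. Moreover $|\cl|<c_1M(R)$. By \eqref{eq:witness}, closing the edges of this cluster does not affect $A$. Hence
\[
 \mu(A\mid\cl\text{ is a cluster})=\mu(A\mid E(\cl)\text{ closed}).
\]
Now pass to the complement of $\{h|\cl_x|\ge s\}$ and decompose it according to $\cl_x$. Summing over $x$, we obtain
\begin{equation}\label{eq:holes}
 \sum_x\Cov\big(\ind_A,\ind_{\{h|\cl_x|\ge s\}}\big)
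 =\sum_{\cl:\ h|\cl|<s}|\cl|\ \mu(\cl\text{ is a cluster})\ I(E(\cl)).
\end{equation}
Every term on the right is nonnegative, so we may keep only the rings.

Let $\cl$ be a ring at $v$, where $\La_{8r}(v)\subset\La_N$. Let $\widehat\cl$ be the union of $\cl$ and the bounded components of $\ZZ^2\setminus\cl$. Then $\La_r(v)\subset\widehat\cl\subset\La_{4r}(v)$. When $E(\cl)$ is closed, the edges in these bounded components are independent of the remaining edges. They also have no effect on $A$, by \eqref{eq:witness} and because $8r<2R$. Therefore
\[
 I(E(\cl))=I(E(\widehat\cl))\ge I(\La_r(v)).
\]
A given set is a ring at no more than $25$ points of $2r\ZZ^2$. Since $r\le R\le L(p)$, Lemma \ref{lem:ring} applies. It shows that $h$ times the right side of \eqref{eq:holes} is at least $c\sum_vI(\La_r(v))$. Integrating over $s\in[1,2]$ finishes the proof.
\end{proof}

\section{Location of the critical curve}\label{sec:curve}

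\begin{proof}[Proof of Theorem \ref{thm:regimes}]
Let $\varepsilon_0$ be as in Lemma \ref{lem:peierls}.

For i), take $K_0$ from Lemma \ref{lem:zero}(a) with $\varepsilon=\varepsilon_0/2$, and put $r=\lceil K_0L(p)\rceil$. If $\ell(h)\ge KL(p)$ and $K$ is large, \eqref{eq:M} gives $hM(3r)\le C(K_0/K)^{3/2}$. For $K$ large enough, Proposition \ref{prop:small} then yields
\[
 \phi^1_{\La_{3r},p,h}(\La_r\lra\partial\La_{2r})\le\varepsilon_0 .
\]
By monotonicity, $\mathcal B_v=\{\La_r(v)\lra\partial\La_{2r}(v)\}$ satisfies the hypothesis of Lemma \ref{lem:peierls} under any boundary condition. An open path from $0$ to $\partial\La_n$ contains a curve as in that lemma. This proves i) for $n\ge20r$, and smaller $n$ are covered by increasing $C$.

For ii), put $R=K_1\ell(h)$, with $K_1$ a large integer. By \eqref{eq:M}, $hM(R)\ge cK_1^{3/2}$. We require $K\ge K_1$, so that $R\le L(p)$. If $K_1$ is large enough, Proposition \ref{prop:key} gives
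\[
 \phi^0_{\La_{9R},p,h}(O_R)\ge1-\varepsilon_0 .
\]
By monotonicity, the complements $\mathcal B_v$ of the events $O_R(v)$ satisfy the hypothesis of Lemma \ref{lem:peierls} at scale $R$. A dual-open path that meets $v+[-R,R]^2$ and leaves $v+[-2R,2R]^2$ forces $\mathcal B_v$. The lemma gives the stated bound.

Write $\ell=\ell(h)$ and $z_j=(-j\ell,0)$. A dual-open circuit surrounding $\La_n$, with $n\ge2\ell$, crosses the negative horizontal axis within distance $\ell$ of some $z_j$ with $j\ge\lfloor n/\ell\rfloor$. It must also leave $\La_{j\ell}(z_j)$. Summing over $j$, we get
\begin{equation}\label{eq:circuit}
 \phi^0_{p,h}(\text{a dual-open circuit surrounds }\La_n)\le Ce^{-cn/\ell}.
\end{equation}
For large $n$ this is less than $1$. So $\La_n$ meets an infinite cluster with positive probability, and $\phi^0_{p,h}(0\lra\infty)>0$ by translation invariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
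Write $L=L(p)$. If $h=c/M(L)$ with $c$ small, \eqref{eq:M} gives $hM(s)<1$ for all $1\le s\le KL$. Hence $\ell(h)\ge KL$, and $\phi^1_{p,h}$ does not percolate by Theorem \ref{thm:regimes} i).

If $h=C/M(L)$ with $C$ large, then $hM(\lfloor L/K\rfloor)\ge1$. Hence $L\ge K\ell(h)$, and $\phi^0_{p,h}$ percolates by Theorem \ref{thm:regimes} ii).

Both values of $h$ are at most $h_0$ when $p$ is close to $p_c$. Monotonicity in $h$ and the inequality $\phi^0_{p,h}\le\phi^1_{p,h}$ complete the proof.
\end{proof}

\section{Proof of the mass gap for Potts models}\label{sec:gap}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
We work with $\phi=\phi^1_{\La_N,p_c,h}$, and all bounds are uniform in large $N$. Write $\ell=\ell(h)$. Given the edges, $y$ has colour $1$ with probability $Z_y=1/\Theta(h|\cl_y|)$ if its cluster is finite, and $Z_y=1$ otherwise. The variable $Z_y$ is increasing, and the covariance to be estimated equals
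\begin{equation}\label{eq:cov}
 \Cov(Z_0,Z_x)+\phi\big[Z_0(1-Z_0)\ind_{\{0\lra x\}}\big].
\end{equation}

\emph{Upper bound.} Let $n=\lfloor|x|/8\rfloor$. We may assume that $n\ge10\ell$ and, by symmetry, that the first coordinate of $x$ is $|x|$. Theorem \ref{thm:regimes} ii) applies because $L(p_c)=\infty$. By monotonicity it also applies to boxes that overlap the open exterior of $\La_N$.

A finite cluster joining $y$ to $\partial\La_n(y)$ is surrounded by a dual-open circuit of diameter at least $n$. Suppose that this diameter lies in $[2^jn,2^{j+1}n)$. The circuit then meets one of $C(2^jn/\ell)^2$ boxes of radius $\ell$ and travels a distance at least $2^{j-2}n$ from it. Summing over $j$ gives
\[
 \phi\big(y\lra\partial\La_n(y),\ |\cl_y|<\infty\big)\le Ce^{-cn/\ell}.
\]
This bounds the second term of \eqref{eq:cov}. In the first term it lets us replace $Z_y$ by $Z'_y$, which is $1$ if $y\lra\partial\La_n(y)$ and $Z_y$ otherwise. The variable $Z'_y$ is increasing and is determined by the edges of $\La_n(y)$.

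Let $\nu$ be $\phi$ conditioned on $\La_n(x)$ being closed. Given the edges of $\La_n(x)$, the mean of $Z_0'$ lies between $\nu[Z_0']$ and $\phi^1_{\La_{2n},p_c,h}[Z_0']$. Hence
\[
 \Cov(Z_0',Z_x')\le\phi^1_{\La_{2n},p_c,h}[Z_0']-\nu[Z_0'].
\]
Let $\mathcal O$ be the event that $O_n$ occurs and that its outermost circuit belongs to the infinite cluster. Condition on this circuit and on its exterior. On $\mathcal O$ the interior has the wired law, which dominates the restriction of $\phi^1_{\La_{2n},p_c,h}$. The difference above is therefore at most $\nu(\mathcal O^c)$.

If $\mathcal O$ fails, then a dual-open path crosses the annulus between $\La_n$ and $\partial\La_{2n}$, or a dual-open circuit surrounds $\La_n$. We bound the first event by a union over $Cn/\ell$ starting boxes, and the second as in \eqref{eq:circuit}. All the boxes used are disjoint from $\La_n(x)$, so the bounds hold under $\nu$. Thus $\nu(\mathcal O^c)\le Ce^{-cn/\ell}$.

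\emph{Lower bound.} The first term of \eqref{eq:cov} is nonnegative by FKG. We have $Z_0\ge1/q$ and $1-Z_0\ge e^{-h|\cl_0|}/q$. It therefore suffices to connect $0$ to $x$ by a light cluster.

Let $r=r(h)$ be as in \eqref{eq:r}. Choose a nearest-neighbour path $v_1=0,\dots,v_m$ in $r\ZZ^2$ with $x\in\La_r(v_m)$ and $m\le C(1+|x|/\ell)$. Let $T=\bigcup_i\La_{2r}(v_i)$. Let $\mathcal G$ be the event that every $O_r(v_i)$ occurs and that all edges of $\La_{2r}(v_1)$ and $\La_{2r}(v_m)$ are open. Consecutive circuits intersect, so $\mathcal G$ implies $0\lra x$.

By FKG, Lemma \ref{lem:zero}(c) and Lemma \ref{lem:tube},
\[
 \phi(\mathcal G\cap D(T))\ge a(h)\,c^m ,
\]
where $a(h)>0$ accounts for the two open boxes. On this event $|\cl_0|\le V(T)$. Lemma \ref{lem:tube} also gives
\[
 \phi\big(V(T)>\lambda mM(r)\big)\le C^me^{-\kappa\lambda m}.
\]
Fix a large constant $\lambda$. For large $m$ the last bound is at most half of the preceding one. Since $hM(r)\le\kappa$, the second term of \eqref{eq:cov} is then at least
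\[
 \tfrac12q^{-2}a(h)\,c^me^{-\kappa\lambda m}.
\]
This exceeds $e^{-C|x|/\ell}$ for all sufficiently large $|x|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} M.~Aizenman and G.~Grimmett, \emph{Strict monotonicity for critical points in percolation and ferromagnetic models}, J. Stat. Phys. \textbf{63} (1991).

\bibitem{BD1} V.~Beffara and H.~Duminil-Copin, \emph{The self-dual point of the two-dimensional random-cluster model is critical for $q\ge1$}, Probab. Theory Related Fields \textbf{153} (2012).

\bibitem{BD2} V.~Beffara and H.~Duminil-Copin, \emph{Smirnov's fermionic observable away from criticality}, Ann. Probab. \textbf{40} (2012).

\bibitem{BBCK} M.~Biskup, C.~Borgs, J.~T.~Chayes and R.~Koteck\'y, \emph{Gibbs states of graphical representations of the Potts model with external fields}, J. Math. Phys. \textbf{41} (2000).

\bibitem{BGLRS} Ph.~Blanchard, D.~Gandolfo, L.~Laanait, J.~Ruiz and H.~Satz, \emph{On the Kert\'esz line: thermodynamic versus geometric criticality}, J. Phys. A \textbf{41} (2008).

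\bibitem{CCK} F.~Camia, R.~Conijn and D.~Kiss, \emph{Conformal measure ensembles for percolation and the FK-Ising model}, arXiv:1507.01371.

\bibitem{CGN} F.~Camia, C.~Garban and C.~M.~Newman, \emph{Planar Ising magnetization field I. Uniqueness of the critical scaling limit}, Ann. Probab. \textbf{43} (2015).

\bibitem{CJN} F.~Camia, J.~Jiang and C.~M.~Newman, \emph{Exponential decay for the near-critical scaling limit of the planar Ising model}, Comm. Pure Appl. Math. \textbf{73} (2020).

\bibitem{CN} F.~Camia and C.~M.~Newman, \emph{Ising (conformal) fields and cluster area measures}, Proc. Natl. Acad. Sci. USA \textbf{106} (2009).

\bibitem{DHN} H.~Duminil-Copin, C.~Hongler and P.~Nolin, \emph{Connection probabilities and RSW-type bounds for the two-dimensional FK Ising model}, Comm. Pure Appl. Math. \textbf{64} (2011).

\bibitem{DM} H.~Duminil-Copin and I.~Manolescu, \emph{Planar random-cluster model: scaling relations}, Forum Math. Pi \textbf{10} (2022).

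\bibitem{DRT} H.~Duminil-Copin, A.~Raoufi and V.~Tassion, \emph{Sharp phase transition for random-cluster and Potts models via decision trees}, Ann. of Math. \textbf{189} (2019).

\bibitem{DST} H.~Duminil-Copin, V.~Sidoravicius and V.~Tassion, \emph{Continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le4$}, Comm. Math. Phys. \textbf{349} (2017).

\bibitem{FS} S.~Fortunato and H.~Satz, \emph{Cluster percolation and pseudocritical behaviour in spin models}, Phys. Lett. B \textbf{509} (2001).

\bibitem{FM} M.~Furlan and J.-C.~Mourrat, \emph{A tightness criterion for random fields, with application to the Ising model}, Electron. J. Probab. \textbf{22} (2017).

\bibitem{Gol} Y.~Y.~Goldschmidt, \emph{Phase diagram of the Potts model in an applied field}, Phys. Rev. B \textbf{24} (1981).

\bibitem{Gri} G.~Grimmett, \emph{The Random-Cluster Model}, Springer, 2006.

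\bibitem{HK} U.~T.~Hansen and F.~R.~Klausen, \emph{Strict monotonicity, continuity, and bounds on the Kert\'esz line for the random-cluster model on $\ZZ^d$}, J. Math. Phys. \textbf{64} (2023).

\bibitem{Ker} J.~Kert\'esz, \emph{Existence of weak singularities when going around the liquid-gas critical point}, Physica A \textbf{161} (1989).

\bibitem{KR} F.~R.~Klausen and A.~Raoufi, \emph{Mass scaling of the near-critical 2D Ising model using random currents}, J. Stat. Phys. \textbf{188} (2022).

\bibitem{Pan} R.~Panis, \emph{Mass scaling of the near-critical Ising model in dimensions $d\ge4$}, arXiv:2608.24868.

\bibitem{RW} J.~Ruiz and M.~Wouts, \emph{On the Kert\'esz line: some rigorous bounds}, J. Math. Phys. \textbf{49} (2008).

\bibitem{Wu} T.~T.~Wu, \emph{Theory of Toeplitz determinants and the spin correlations of the two-dimensional Ising model. I}, Phys. Rev. \textbf{149} (1966).

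\end{thebibliography}

\end{document}
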